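\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\abar}{\overline{\alpha}_n}
\newcommand{\post}{\pi_n^{\rho}}

\begin{document}

\title{A short proof of the Bernstein--von Mises theorem for weighted M-posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marusic, Avella Medina and Rush showed that a weighted M-posterior is asymptotically normal in total variation if its loss has a local quadratic expansion and it concentrates at rate $\sqrt n$. We give a short, self-contained proof of this theorem under the same hypotheses. The proof integrates one pointwise inequality, obtained by translating a cube along the coordinate axes. It needs no conditioning, no estimate of a normalizing constant, no Gaussian tail bound, and no information about the size of the M-estimator or of the weights.
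\end{abstract}

\maketitle

\section{Introduction}

Replacing the negative log-likelihood in Bayes' formula by a general loss gives a generalized posterior \citep{CH03,BHW16}. \citet{MAR25} call these distributions M-posteriors and allow each observation to carry its own weight. Their main asymptotic result, Theorem~1 of their paper, is a Bernstein--von Mises (BvM) theorem: the weighted M-posterior is close in total variation to a normal law centered at the weighted M-estimator. The proof of that theorem is the subject of this note.

The original proof follows \citet{AMRV22}, who in turn follow \citet{KV12}; see also \citet[Theorem 10.1]{vdV98}. In this line of work one conditions the posterior and the normal law on a ball, compares the conditional laws through a cross ratio of densities, and then removes the conditioning. The shortest form of the argument that we know starts from
\begin{equation}\label{eq:three}
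 \TV(P,Q)\le \TV\bigl(P(\cdot\mid B),Q(\cdot\mid B)\bigr)+P(B^c)+Q(B^c),
\end{equation}
where $P$ is the posterior and $Q$ the normal law; see, for example, \citet[Section 2.1]{Kat23}. A second approach determines the limit of the normalizing constant and then integrates the densities \citep{CH03,Mil21,Bru26}. It uses separation or convexity conditions on the loss, which the theorem of \citet{MAR25} does not assume.

The term $Q(B^c)$ in \eqref{eq:three} calls for a separate argument. A Gaussian tail bound controls it once the rescaled estimator is known to be bounded in probability and the average weight to be bounded away from zero. Both facts are part of the setting in \citet{KV12} and \citet{AMRV22}. Neither is a hypothesis of the theorem of \citet{MAR25}, so a complete proof along these lines must first establish them. Our proof avoids these steps, and has two parts.
\begin{enumerate}[(a)]
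\item \textbf{\emph{A comparison inequality:}} we bound the distance from a density to an isotropic normal density by two quantities, the oscillation of their log ratio on a cube and the mass of the \emph{first} density outside a smaller cube. The mean and variance of the normal law, and the dimension, do not enter the bound.
\item \textbf{\emph{The BvM theorem:}} the two assumptions of the theorem say that these two quantities tend to zero. Only a linear change of variables and the choice of a slowly growing cube remain.
\end{enumerate}

\section{Preliminaries and motivation}

\emph{Notation and statistical framework.} The observations $X_1,X_2,\dots$ have law $P_0$, and $\theta^*$ is an interior point of the parameter space $\Theta\subseteq\R^p$. Densities on $\Theta$ are extended by zero to $\R^p$. We write $\phi(\cdot\mid m,\Sigma)$ for the $N(m,\Sigma)$ density, $e_1,\dots,e_p$ for the standard basis, and $\|\cdot\|$ for the Euclidean norm and its operator norm. The total variation distance between probability densities is
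\[
 \TV(f,g)=\frac12\int|f-g|=\int(f-g)^+ .
\]
If a supremum is not measurable, statements about it refer to outer probability.

\subsection{Weighted M-posteriors}

Fix a real-valued loss $\rho(x,\theta)$, a prior density $\pi$, and positive weights $\alpha_1,\alpha_2,\dots$ with averages $\abar=n^{-1}\sum_{i=1}^n\alpha_i$.

\begin{definition}[Weighted M-posterior]
The weighted M-posterior is the probability density
\[
 \post(\theta)\propto \pi(\theta)\exp\Bigl(-\sum_{i=1}^n\alpha_i\,\rho(X_i,\theta)\Bigr),\qquad\theta\in\Theta .
\]
\end{definition}

The weighted M-estimator $\hat\theta_n$ is a solution of $\sum_{i=1}^n\alpha_i\nabla_\theta\rho(X_i,\theta)=0$, and we set $\Delta_n=\sqrt n\,(\hat\theta_n-\theta^*)$. As in \citet{MAR25}, both $\post$ and $\hat\theta_n$ are taken to be well defined.

\subsection{A motivating example}

\begin{example}[Truncated normal law]\label{ex:trunc}
Let $g$ be a normal density and let $f$ be $g$ conditioned on a cube $C$. Then $f/g$ is constant on $C$ and $f$ has no mass outside $C$. Yet $\TV(f,g)=\int_{C^c}g$, which can be arbitrarily close to one.
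\end{example}

The term $Q(B^c)$ therefore cannot simply be deleted from \eqref{eq:three}. The remedy is to compare the densities on a cube three times as wide as the one that holds the posterior mass. If the normal law had much mass far away, it would also favor a neighbor of the small cube. The posterior would then have to put mass on that neighbor too.

\section{Asymptotic frequentist guarantees}

\subsection{Framework}

We work under Assumptions 1 and 2 of \citet{MAR25}, which we need only for the given sequence of weights.

\begin{assumption}[Weighted M-LAN]\label{as:lan}
For some symmetric positive definite matrix $V$, the remainder
\[
 R_n(h)=\sum_{i=1}^n\alpha_i\bigl\{\rho(X_i,\theta^*)-\rho(X_i,\theta^*+h/\sqrt n)\bigr\}
 -\abar\, h^\top V\Delta_n+\tfrac12\,\abar\, h^\top Vh
\]
satisfies $\sup_{h\in K}|R_n(h)|\to0$ in $P_0$-probability for each compact $K\subset\R^p$.
\end{assumption}

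\begin{remark}
The display in \citet{MAR25} has $n^{-1/2}(\hat\theta_n-\theta^*)$ in place of $\Delta_n$. This is a misprint. Their proofs use $\Delta_n$ (see their Appendix C), and the printed version fails even for the Gaussian location model with quadratic loss.
\end{remark}

\begin{assumption}[Concentration]\label{as:conc}
For all deterministic sequences $r_n\to\infty$,
\[
 \E_{P_0}\int_{\{\sqrt n\|\theta-\theta^*\|>r_n\}}\post(\theta)\,d\theta\longrightarrow0 .
\]
\end{assumption}

\subsection{The Bernstein--von Mises theorem}

We first state the comparison inequality. It is deterministic, and its proof is in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:cube}
Let $f$ be a probability density on $\R^p$ and let $g=\phi(\cdot\mid m,a^{-1}I_p)$, with $m\in\R^p$ and $a>0$ arbitrary. For $r>0$, put $C=(-r,r)^p$ and $D=[-3r,3r]^p$. If $\delta\ge0$ satisfies
\begin{equation}\label{eq:ratio}
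 e^{-\delta}f(x)\,g(y)\le g(x)\,f(y)\qquad\text{for all }x,y\in D,
\end{equation}
then
\[
 \TV(f,g)\le\delta+2\int_{C^c}f .
\]
\end{lemma}

Condition \eqref{eq:ratio} holds when $\log(f/g)$ oscillates by at most $\delta$ on $D$. It is unchanged when $f$ is multiplied by a constant, so the normalization of the posterior plays no role.

\begin{theorem}[\citealp{MAR25}, Theorem 1]\label{thm:bvm}
Let $\pi$ be continuous and positive near $\theta^*$, and let Assumptions \ref{as:lan} and \ref{as:conc} hold. Then
\[
 \TV\Bigl(\post,\ \phi\bigl(\cdot\mid\hat\theta_n,\,V^{-1}/(n\abar)\bigr)\Bigr)\longrightarrow0
 \qquad\text{in $P_0$-probability.}
\]
\end{theorem}

\begin{remark}
The original statement also asks that the weights have a finite second moment. That condition helps to verify Assumption~\ref{as:lan}, but our proof does not use it. Nor does the proof use that the weights are constants. It applies unchanged to random or data-dependent positive weights, provided that the two assumptions hold under the joint law of weights and data.
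\end{remark}

Our proof, given in Appendix~\ref{app:main}, draws on three earlier ideas. First, the cross ratio in \eqref{eq:ratio} and the slowly growing neighborhoods are those of \citet{vdV98} and \citet{KV12}. Second, the only Gaussian inequality we use, \eqref{eq:shift} below, is the monotone likelihood ratio property of the normal location family \citep{KR56}. Third, it is known in convex geometry that the mass of a shell controls the tail of a log-concave law $Q$. Indeed, for a symmetric convex body $K$, the dilation inequality of \citet{LS93}, which sharpens a lemma of \citet{Bor74}, gives $Q((3K)^c)\le Q(K^c)^2$; see \citet{Fra09}. This rearranges to $Q(K)Q(K^c)\le Q(3K\setminus K)$. We do not use that inequality, since for cubes and normal laws a translation does the work. We have not found Lemma~\ref{lem:cube}, or the resulting proof of the BvM theorem, in the literature.

The two facts needed to bound $Q(B^c)$ in \eqref{eq:three} can be read off after the theorem is proved. Nothing else in this note depends on them.

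\begin{proposition}\label{prop:tight}
The hypotheses of Theorem~\ref{thm:bvm} imply that $\Delta_n$ is bounded in $P_0$-probability and that $\liminf_n\abar>0$.
\end{proposition}

\section{Discussion}

Theorem~\ref{thm:bvm} reduces to a statement about two fixed densities, and each of its assumptions controls one term of the bound in Lemma~\ref{lem:cube}. Verifying the assumptions for a particular loss and prior is a separate task, as it is in \citet{MAR25}. Proposition~\ref{prop:tight} shows that the assumptions exclude a vanishing average weight. For power posteriors, that regime is treated by \citet{RAR26}.

\appendix

\section{Proofs of main results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
Change variables to $z=\sqrt n\,V^{1/2}(\theta-\theta^*)$, which preserves total variation distance. The posterior becomes a density $f_n$, and the normal density becomes $g_n=\phi(\cdot\mid V^{1/2}\Delta_n,\abar^{\,-1}I_p)$. Write $h=V^{-1/2}z$. Up to an additive constant, $\log g_n(z)$ equals $\abar h^\top V\Delta_n-\frac12\abar h^\top Vh$. The definition of $R_n$ therefore gives, for $\theta^*+h/\sqrt n\in\Theta$,
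\[
 \log\frac{f_n(z)}{g_n(z)}=c_n+R_n(h)+\log\pi(\theta^*+h/\sqrt n),
\]
where $c_n$ does not depend on $z$. Let $\delta_n(r)$ be the oscillation (supremum minus infimum) of $\log(f_n/g_n)$ on $[-3r,3r]^p$, with $\delta_n(r)=\infty$ if $f_n$ has a zero there. By Assumption~\ref{as:lan} and the condition on $\pi$, we have $\delta_n(r)\to0$ in probability for each fixed $r$.

Choose $n_1<n_2<\cdots$ such that $P_0(\delta_n(k)>1/k)\le1/k$ for all $n\ge n_k$, and set $r_n=k$ for $n_k\le n<n_{k+1}$. Then $r_n\to\infty$ and $\delta_n(r_n)\to0$ in probability. With $C_n=(-r_n,r_n)^p$, Lemma~\ref{lem:cube} gives
\[
 \TV(f_n,g_n)\le\delta_n(r_n)+2\int_{C_n^c}f_n .
\]
On $C_n^c$ we have $\sqrt n\|\theta-\theta^*\|\ge r_n/\|V^{1/2}\|$, and this lower bound tends to infinity. Hence the last integral tends to zero in probability, by Assumption~\ref{as:conc} and Markov's inequality.
\end{proof}

\section{Proofs of supporting results}\label{app:lemma}

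\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Let $U=\{\pm2re_1,\dots,\pm2re_p\}$. The cubes $C+u$, $u\in U$, are pairwise disjoint and lie in $D\setminus C$. Fix $x\in C$. We claim that for every $y\in\R^p$,
\begin{equation}\label{eq:key}
 e^{-\delta}f(x)\,g(y)\le g(x)\,f(y)+\sum_{u\in U}f(x+u)\,g(y-u).
\end{equation}
For $y\in D$ this follows from \eqref{eq:ratio}. For $y\notin D$, some coordinate of $y$ exceeds $3r$ in absolute value, so some $u\in U$ satisfies $u^\top y>6r^2>u^\top(x+u)$. Expanding the squares in the normal density, we get
\begin{equation}\label{eq:shift}
 g(x+u)\,g(y-u)=g(x)\,g(y)\,e^{a\,u^\top(y-x-u)}\ge g(x)\,g(y).
\end{equation}
Now \eqref{eq:ratio} for the pair $(x,x+u)$, followed by \eqref{eq:shift}, yields
\[
 e^{-\delta}f(x)\,g(y)\le f(x+u)\,\frac{g(x)\,g(y)}{g(x+u)}\le f(x+u)\,g(y-u),
\]
which proves \eqref{eq:key}.

Integrating \eqref{eq:key} over $y$ gives $e^{-\delta}f(x)\le g(x)+\sum_{u\in U}f(x+u)$. Since $1-e^{-\delta}\le\delta$, it follows that $(f-g)^+\le\delta f+\sum_{u\in U}f(\cdot+u)$ on $C$. Outside $C$ we use $(f-g)^+\le f$. Thus
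\[
 \TV(f,g)=\int(f-g)^+\le\delta+\sum_{u\in U}\int_{C+u}f+\int_{C^c}f\le\delta+2\int_{C^c}f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $q_n(r)$ be the mass that $N(\Delta_n,V^{-1}/\abar)$ gives to the ball $\{\|h\|\le r\}$. By Theorem~\ref{thm:bvm} and Assumption~\ref{as:conc}, $q_n(r_n)\to1$ in probability for every deterministic $r_n\to\infty$.

If $\|\Delta_n\|>r$, the ball lies in the half-space $\{h:\Delta_n^\top(h-\Delta_n)<0\}$, so $q_n(r)\le1/2$. Hence $P_0(\|\Delta_n\|>r_n)\to0$ for every $r_n\to\infty$, which means that $\Delta_n$ is bounded in probability.

Bounding the normal density by its maximum gives $q_n(r)\le c\,(\abar r^2)^{p/2}$, where $c$ depends only on $p$ and $V$. Suppose that $\overline\alpha_{n_k}\to0$ along a subsequence, and put $r_n=\overline\alpha_{n_k}^{\,-1/4}$ for $n_k\le n<n_{k+1}$. Then $r_n\to\infty$ but $q_{n_k}(r_{n_k})\to0$, a contradiction.
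\end{proof}

\end{document}
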